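# The Exact Complexity of Transducer-based Rewriting Games for Active XML

Claude

*Autonomous unpublished manuscript*

**Abstract.** Context-free games with transducer-based replacement model the rewriting of Active XML documents by services whose results depend on their parameters. For $\epsilon$-free nested word transducers and bounded replay, the winning problem was known to be decidable and non-elementary. We show that it is complete for the fast-growing class $\mathbf F_{d+1}$ at every Call depth $d\ge2$, and Ackermann-complete if $d$ is part of the input. One fixed deterministic game witnesses all these lower bounds.

For general transducers, we show that the problem is undecidable even without replay, which refutes a published 2-EXPTIME bound. We recover that bound for *local* transducers and find a decidable, Tower-complete setting with replay for them. We also determine the degree of each undecidable case.

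## 1 Introduction

**Scientific context.** An Active XML document [1] contains function nodes, which stand for calls to external services. The safe rewriting problem [9] asks whether a document can be brought into a target schema, whatever the services return. Muscholl, Schwentick and Segoufin [11] cast this problem as a game in which Juliet selects the calls and Romeo selects their results. Schuster and Schwentick [15] extended the game to nested words.

Schuster [14] let results depend on parameters by means of *nested word transducers* (NWT). He classified the winning problem by the type of transducer and by the amount of *replay*, that is, by how deeply Juliet may call functions inside the results of earlier calls. His classification states exact bounds for relabelling transducers and for replay-free games. The other four cases are marked only as "non-elementary" or "undecidable". In particular, no complexity upper bound is given for $\epsilon$-free NWT with bounded replay, and all Call depths $d\geq2$ receive the same classification.

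**Contributions.** We give matching bounds for these four cases, correct one of the replay-free cases, and identify new decidable settings with replay. Table 1 summarises the results.

- For **$\epsilon$-free NWT**, Call depth $d\ge2$ is $\mathbf F_{d+1}$-complete. Each further level of replay therefore makes the problem strictly harder, and no primitive recursive algorithm handles all depths.
- For **general NWT**, the problem is $\Pi^0_1$-complete already without replay. This improves the undecidability result [14, Theorem 14] from Call depth 2 to Call depth 1. It also shows that the 2-EXPTIME upper bound in [14, Theorem 15] is incorrect as stated.
- **Local NWT** may insert arbitrarily large forests, but may not wrap input in $\epsilon$-transitions. For them, the 2-EXPTIME bound holds.
- Bounded **Call height** limits the number of calls along each path of a returned tree. It is a weaker restriction than the bounded Call width of [14]. Together with bounded Call depth, it makes local NWT decidable and $\epsilon$-free NWT elementary.

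| | No replay | Depth $d\ge2$, height $h\ge1$ | Depth $d\ge2$ | Depth in input | Unbounded |
|---|---|---|---|---|---|
| NWT | $\Pi^0_1$ | $\Pi^0_1$ | $\Pi^0_1$ † | $\Pi^0_1$ † | $\Pi^1_1$ |
| Local NWT | 2-EXPTIME † | TOWER | $\Pi^0_1$ † | $\Pi^0_1$ † | $\Pi^1_1$ |
| $\epsilon$-free NWT | co-NEXPTIME ‡ | EXPSPACE | $\mathbf F_{d+1}$ | ACKERMANN | $\Sigma^0_1$ † |

*Table 1: Each problem is complete for the class shown. †: the lower bound follows from [14]. ‡: both bounds are from [14].*

**Related Work.** The closest work is [14]; we use the definitions and numbering of its arXiv version. We borrow from it the doubling of paths, the marking of function nodes, and the selection of a table column by repeated halving. Tower-hardness for $\epsilon$-free NWT at depth 2 is essentially implicit in [14, Proposition A.14]. Later work [6] concerns one-pass strategies on flat strings.

Summarising a subgame by the outcomes Juliet can enforce is the technique of *effects* from [11, 15]. Computing inverse images of regular languages is a standard method in XML type checking [10]. Raskin and Servais [12] showed that visibly pushdown transducers need restrictions in order to preserve regularity. The classes $\mathbf F_\alpha$ are due to Schmitz [13].

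**Organisation.** Section 2 fixes notation, and Section 3 discusses transducers. Sections 4, 5 and 6 treat general, local and $\epsilon$-free NWT, respectively. Section 7 concludes. All proofs are in the appendix.

## 2 Preliminaries

**Nested words.** We write $[n]=\{1,\dots,n\}$. The set $\mathrm{NW}(\Sigma)$ consists of the well-nested strings of tags $\langle a\rangle,\langle/a\rangle$ with $a\in\Sigma$. We identify these strings with forests and write $\|u\|$ for the number of nodes of $u$. We abbreviate $\langle a\rangle u\langle/a\rangle$ by $a(u)$, and write $a^n(u)$ for $n$ nested $a$-nodes above $u$. A leaf is denoted by its label, so a *flat* string over $\Sigma$ is a sequence of leaves.

**Nested word automata.** A nested word automaton (NWA) is a pushdown automaton that pushes one symbol at each opening tag and pops one at each closing tag. Its language is called *regular*. Membership, union and intersection take polynomial time, while determinisation and complementation take exponential time [2]. Deterministic NWA are called DNWA.

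**Context-free games.** A game $G=(\Sigma,\Gamma,R,T)$ has function symbols $\Gamma\subseteq\Sigma$, a replacement transducer $R$, and a target language $T$ given by a DNWA. A focus moves through the input string from left to right.

At a closing tag with label in $\Gamma$, Juliet may play Read or Call. At all other tags she plays Read, which advances the focus. After a Call, Romeo replaces the tree $t$ ending at the focus by a *replacement string* $v\in R(t)$, and the focus moves to the start of $v$. If $R(t)=\emptyset$, Romeo wins. Juliet wins if the focus reaches the end of the string and this string is in $T$. She loses all other plays, including infinite ones.

**Strategies.** Strategies may depend on the history of the play. A Call on a node of the input has *depth* 1. A Call on a node of a string returned at depth $i$ has depth $i+1$. The *Call depth* of a play is the largest depth of its Calls, and Call depth at most 1 means *no replay*.

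The *Call width* [14] of a play is the largest number of called nodes in a single replacement string. We define its *Call height* as the largest number of called nodes on a root-to-leaf path of a single replacement string. Neither notion restricts Calls on nodes of the input.

**Algorithmic problems.** Given $G$ and $w$, the problem JWin asks whether Juliet has a winning strategy on $w$. In $\mathrm{JWin}^d$, she is restricted to Call depth at most $d$. In $\mathrm{JWin}^{d,h}$, she is also restricted to Call height at most $h$.

Following [13], let
$$F_0(x)=x+1,\qquad F_{k+1}(x)=F_k^{x+1}(x),\qquad F_\omega(x)=F_{x+1}(x),$$
where superscripts denote iteration. For finite $k\ge3$, the class $\mathcal F_{<k}$ contains the functions computable in time bounded by a fixed iterate of $F_{k-1}$. The class $\mathcal F_{<\omega}$ contains the primitive recursive functions. For $3\le\alpha\le\omega$,
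$$\mathbf F_\alpha=\bigcup_{p\in\mathcal F_{<\alpha}}\mathrm{DTIME}\bigl(F_\alpha(p(n))\bigr),$$
and hardness refers to many-one reductions in $\mathcal F_{<\alpha}$. These classes form a strict hierarchy, with $\mathrm{TOWER}=\mathbf F_3$ and $\mathrm{ACKERMANN}=\mathbf F_\omega$.

## 3 Nested Word Transducers

We recall the model of [14, Definitions 2 and A.7].

**Definition 1.** An *NWT* has finite sets of states and stack symbols, an initial state, accepting states, and three kinds of transitions:

- *opening* transitions $(q,\langle a\rangle,q',p,u)$, which push $p$ and output $u$;
- *closing* transitions $(q,p,\langle/a\rangle,q',v)$, which pop $p$ and output $v$;
- *internal* transitions $(q,\epsilon,q',u)$, which output a well-nested $u$.

Here $a\in\Sigma\cup\{\epsilon\}$, and transitions with $a=\epsilon$ use their own stack symbols. If an opening and a closing transition have the same $a$ and $p$, their outputs must concatenate to a well-nested string. A non-empty output of an opening (closing) transition must contain an unmatched opening (closing) tag.

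A run on $w$ reads a well-nested string obtained by inserting pairs $\langle\epsilon\rangle,\langle/\epsilon\rangle$, called *$\epsilon$-pairs*, into $w$. It may take internal transitions at any point. The set $R(w)$ consists of the outputs of the accepting runs of $R$ on $w$.

**Definition 2.** An NWT is

- *non-deleting* if all opening and closing transitions have non-empty output;
- *$\epsilon$-free* if it has neither internal transitions nor transitions on $\langle\epsilon\rangle$ or $\langle/\epsilon\rangle$;
- *local* if no $\epsilon$-pair in an accepting run encloses an input tag.

Only the last notion is new. Local NWT include all $\epsilon$-free NWT. They also cover the regular replacement languages of [15], since they can erase their argument and then write any member of a regular language. Their key property concerns the inverse image $R^{-1}(L)=\{u\mid R(u)\cap L\ne\emptyset\}$.

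**Lemma 3.** *Given a local NWT $R$ and an NWA $A$, an NWA for $R^{-1}(L(A))$ can be computed in polynomial time.*

## 4 Games with general NWT replacement

Lemma 3 fails without locality. By placing $\epsilon$-pairs around input leaves, an NWT can use its stack to check a context-free property of a flat string. In a game, Romeo can write a flat string and Juliet can then select one of two such checks. This encodes the disjointness problem for context-free languages.

**Theorem 4.** *For NWT and every $d\ge1$, $\mathrm{JWin}^d$ is $\Pi^0_1$-complete. The same holds if $d$ is part of the input, or if Call height is also bounded. Hardness holds for non-deleting NWT under which every Call has a reply, and for inputs with three nodes.*

For $d=1$, this contradicts the upper bound in [14, Theorem 15]. The proof of that bound relies on [14, Proposition A.10], which runs two transducers in parallel on a single stack. Such a simulation misses pairs of runs whose $\epsilon$-pairs cross, and our two checks can cross in this way. A variant of our game shows that the EXPSPACE bound for depth-bounded NWT [14, Theorem 17] also needs an additional hypothesis (Remark A.1).

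With unbounded replay, the problem leaves the arithmetical hierarchy.

**Theorem 5.** *For NWT and unbounded replay, JWin is $\Pi^1_1$-complete. Hardness holds for local NWT and Call height 1.*

## 5 Games with local NWT replacement

In a replay-free game, Lemma 3 lets us compute Romeo's winning positions backwards, one function node at a time. This restores the doubly exponential bound.

**Theorem 6.** *For local NWT, $\mathrm{JWin}^1$ is 2-EXPTIME-complete, and $\mathrm{JWin}^d$ is $\Pi^0_1$-complete for every $d\ge2$.*

The undecidability at depth 2 relies on Romeo returning a long path whose nodes Juliet must all call. Bounded Call height rules this out. Plays can still be arbitrarily long, since Romeo may return arbitrarily many function nodes side by side. Nevertheless, the winning positions are regular.

Fix a game and a height bound $h$. Let $W_{d,k}(X)$ be the set of strings $u$ on which Juliet can force a result in $X$ with Call depth at most $d$ and Call height at most $h$, while calling at most $k$ nodes on each path of $u$ itself.

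**Proposition 7.** *If $R$ is local and $X$ is regular, then $W_{d,k}(X)$ is regular. An NWA for it can be computed in time $F_3(p(n))$, where $p$ is elementary and $n$ is the total size of the game, an NWA for $X$, and $d,h,k$.*

**Theorem 8.** *For local NWT and all $d\ge2$ and $h\ge1$, $\mathrm{JWin}^{d,h}$ is TOWER-complete. The upper bound holds even if $d$ and $h$ are part of the input. Hardness holds for Call width 1 and flat replacement strings.*

The upper bound covers, in particular, bounded replay with bounded Call width, and bounded replay with outputs of bounded depth. By Theorems 4, 5 and 6, dropping any one of locality, bounded Call depth and bounded Call height makes the problem undecidable.

## 6 Games with $\epsilon$-free NWT replacement

A Call to an $\epsilon$-free NWT enlarges its argument at most linearly. A replay-free play on a path of length $n$ iterates this growth $n$ times, and each level of replay adds a further level of iteration. This mirrors the definition of the functions $F_k$.

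**Theorem 9.** *For $\epsilon$-free NWT,*

*(a) $\mathrm{JWin}^d$ is $\mathbf F_{d+1}$-complete for every $d\ge2$;*

*(b) $\mathrm{JWin}^d$ is ACKERMANN-complete if $d$ is part of the input;*

*(c) JWin is $\Sigma^0_1$-complete for unbounded replay.*

*All lower bounds hold for one fixed game with a single function symbol and a deterministic, non-deleting transducer.*

In the fixed game, each Call doubles a path and performs one step of a universal Turing machine. Juliet cannot falsify the simulation, so her Call depth determines only how long she can keep it running.

Bounded Call height keeps the growth exponential. Unlike bounded Call width, which yields co-NEXPTIME [14, Theorem 21], it still permits exponentially many alternations between the players.

**Theorem 10.** *For $\epsilon$-free NWT and all fixed $d\ge2$ and $h\ge1$, $\mathrm{JWin}^{d,h}$ is EXPSPACE-complete.*

## 7 Conclusion

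The high complexity of these games has two separate causes. The first is that $\epsilon$-pairs around input give a transducer the power of a pushdown automaton, which causes undecidability after three Calls. The second is that nested Calls inside replacement strings iterate a transducer, which produces the fast-growing hierarchy. Locality removes the first cause, and bounded Call height controls the second.

The resulting bounds remain high. We leave open which natural restrictions make games with local NWT and replay elementary while still allowing results of unbounded size.

## A Appendix

### Additional preliminaries

**Decomposing plays.** The moves available inside a subforest do not depend on its context. A play on $uv$ thus consists of a play on $u$ followed by a play on $v$. A play on $a(u)$ consists of a play on $u$, with some result $u'$, followed either by Read or by a Call and a play on a member of $R(a(u'))$. By induction on $d$, all plays of Call depth at most $d$ are finite. Since Juliet has a reachability objective, all our games are determined.

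**Fast-growing functions.** For finite $k$, the function $F_k$ is strictly increasing and satisfies $x<F_k(x)\le F_{k+1}(x)$. Moreover, $F_2(x)=2^{x+1}(x+1)-1\ge2^x$. From $F_k(x+1)\ge F_{k-1}(F_k(x))$ we obtain
$$F_\alpha(x+1)\ge2^{F_\alpha(x)}\qquad(3\le\alpha\le\omega,\ x\ge1).\tag{1}$$
An elementary overhead is therefore absorbed by adding a constant to the argument of $F_\alpha$.

**Turing machines.** A configuration of a one-tape machine is a flat string $x=x_1\cdots x_m$ of cells, one of which also carries the state. Cells outside the string are blank, and halting states idle forever. A deterministic step is described by a local rule $\tau$:
$$\mathrm{step}(x)=y_1\cdots y_{m+2},\qquad y_j=\tau(x_{j-2},x_{j-1},x_j).$$
Let $\dashv$ be an end marker. A deterministic, non-deleting, $\epsilon$-free NWT maps $x{\dashv}$ to $\mathrm{step}(x){\dashv}$ as follows. Its state stores the last two cells read. It relabels the leaf $x_j$ to $y_j$, and replaces the leaf $\dashv$ by $y_{m+1}y_{m+2}{\dashv}$. Each opening transition pushes the label that the matching closing transition must close.

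**Scripts.** Let $S_1,\dots,S_k$ be NWT, called *stages*, and let $r_1,\dots,r_k$ be fresh function symbols. The *script* on $u$ is the input $r_k(\cdots r_1(u)\cdots)$ with the following rules. If $v$ contains no $r_j$, then $R(r_i(v))=S_i(v)$, and otherwise $R(r_i(v))=\emptyset$. No target string contains an $r_j$.

If Juliet reads some $r_i$, she can never remove it and loses. She must therefore call $r_1,\dots,r_k$ in order, and each stage is applied to the result of the play on the previous stage's output. The transducer $R$ has polynomial size, and it is local or $\epsilon$-free if all stages are.

### Proofs for Section 3

**Lemma 3 (restated).** *For local $R$, an NWA for $R^{-1}(L(A))$ can be computed in polynomial time.*

*Proof.* Let $u,v$ be outputs such that $uv$ is well-nested. Say that states $(s,s',t,t')$ of $A$ *fit* $(u,v)$ if there is a stack content $\gamma$ such that $A$ can go from $(s,\epsilon)$ to $(s',\gamma)$ on $u$, and from $(t,\gamma)$ to $(t',\epsilon)$ on $v$. This is decidable in polynomial time: add a fresh leaf $\Box$ that leads $A$ only from $s'$ to $t$, and test whether $u\Box v$ can lead from $s$ to $t'$.

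We build a product automaton $B$ whose states are pairs of states of $R$ and $A$.

- For an opening transition $(q,\langle a\rangle,q',p,u)$ and any $s,s'$, it moves from $(q,s)$ to $(q',s')$ and pushes $(p,a,u,s,s')$.
- For a closing transition $(r,p,\langle/a\rangle,r',v)$, it moves from $(r,t)$ to $(r',t')$ and pops $(p,a,u,s,s')$, provided that $(s,s',t,t')$ fit $(u,v)$.
- For an internal transition $(q,\epsilon,q',u)$, it moves from $(q,s)$ to $(q',s')$ if $u$ can lead $A$ from $s$ to $s'$.

Initial and accepting states are taken componentwise. The output of $R$ between two matching transitions is well-nested, so reading it leaves the stack of $A$ unchanged. By induction on the nesting, $B$ accepts $w$ exactly if some output of $R$ on $w$ is accepted by $A$.

It remains to remove the moves that read no input. Let $\Rightarrow$ be the least reflexive and transitive relation on states of $B$ that contains the internal moves and satisfies the following rule. If an $\langle\epsilon\rangle$-move leads from $x$ to $y$, $y\Rightarrow y'$, and a $\langle/\epsilon\rangle$-move popping the same symbol leads from $y'$ to $x'$, then $x\Rightarrow x'$. This relation is computable in polynomial time by saturation.

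By locality, every maximal sequence of non-reading moves in an accepting run is balanced, and hence is described by $\Rightarrow$. We delete all non-reading moves and instead allow one $\Rightarrow$-step before each input tag and before acceptance. This gives the required NWA. ∎

### Proofs for Section 4

**Theorem 4 (restated).** *For NWT and bounded Call depth $d\ge1$, the winning problem is $\Pi^0_1$-complete.*

*Proof. Upper bound.* A winning strategy for Romeo is a tree that branches only at Juliet's binary choices. All plays are finite, so this tree is finite by König's lemma. The set $R(t)$ is effectively context-free, so both $v\in R(t)$ and $R(t)=\emptyset$ are decidable. We can therefore enumerate finite trees and check whether they are winning strategies for Romeo. By determinacy, the winning problem for Juliet is in $\Pi^0_1$. The argument is uniform in $d$ and in any height bound.

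*Lower bound.* Unsolvability of Post's correspondence problem is $\Pi^0_1$-complete. Take an instance $(x_i^0,x_i^1)_{i\in[k]}$ of non-empty strings over $\{a,b\}$, and let $\Delta=[k]\cup\{a,b,\#\}$. As in the classical reduction [8], for $\beta\in\{0,1\}$ let
$$L_\beta=\{\,i_1\cdots i_m\,\#\,\mathrm{rev}(x^\beta_{i_1}\cdots x^\beta_{i_m})\mid m\ge1\,\},$$
where rev denotes reversal. The instance is solvable exactly if $L_0\cap L_1\neq\emptyset$.

The game has alphabet $\Delta\cup\{r,s,s',e_0,e_1,\mathit{ok},\mathit{bad},z,\bot\}$ and function symbols $r,s,e_0$. Let $\bar u$ be $u$ with every function symbol relabelled to $\bot$. At its first tag, $R$ chooses one of the following branches.

1. It maps $s(u)$ to $s'(x\bar u)$ for any flat $x\in\Delta^*$, writing $x$ by internal transitions.
2. It maps $e_0(u)$ to $e_1(\bar u)$.
3. It maps $r(u)$ to $\mathit{ok}(\bar u)$.
4. For $\beta\in\{0,1\}$, it accepts $r(e_\beta(s'(x)))$ exactly if $x\in L_\beta$, and then outputs a tree with root $\mathit{bad}$.

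Branch 4 relabels $r$ to $\mathit{bad}$ and $e_\beta$ to $\bot$, and copies all other input tags. Below $s'$, it first reads one or more leaves from $[k]$. After each such leaf $i$, it takes an $\langle\epsilon\rangle$-transition that pushes $p_i$ and outputs $\langle z\rangle$. It then reads the leaf $\#$. From there on, it repeatedly takes a $\langle/\epsilon\rangle$-transition that pops some $p_i$ and outputs $\langle/z\rangle$, and then reads the leaves of $\mathrm{rev}(x_i^\beta)$. Finally, it reads the three remaining closing tags, which is possible only after all $p_i$ have been popped.

Below $s'$, the accepting runs of this branch thus read exactly the strings
$$i_1\langle\epsilon\rangle\cdots i_m\langle\epsilon\rangle\;\#\;\langle/\epsilon\rangle\,\mathrm{rev}(x^\beta_{i_m})\cdots\langle/\epsilon\rangle\,\mathrm{rev}(x^\beta_{i_1}).$$
These strings are well-nested, because every $\epsilon$-tag lies between leaves. All conditions of Definition 1 hold, and $R$ is non-deleting. Branches 1–3 give every Call a reply.

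The input is $r(e_0(s))$. The target consists of the trees that have root $\mathit{ok}$ and contain $s'$. No replacement string contains a function symbol, so bounds on Call depth and Call height are irrelevant.

To win, Juliet must call both $s$ and $r$. After the Call on $s$, the string is $r(e_0(s'(x)))$ for an $x$ chosen by Romeo. By reading or calling $e_0$, Juliet then chooses $\beta$. On the Call to $r$, Romeo can produce the root $\mathit{bad}$ exactly if $x\in L_\beta$, and otherwise his only reply is in the target. Hence Juliet wins exactly if no $x$ lies in both $L_0$ and $L_1$. ∎

**Remark A.1.** Definition 1 allows empty outputs on $\epsilon$-pairs. Omit the outputs $\langle z\rangle$ and $\langle/z\rangle$, and let $R$ reject arguments of depth greater than 4. The winner is unchanged, and all outputs now have depth at most 4. Replay-free games are therefore undecidable also for depth-bounded NWT in the sense of [14, Definition 16].

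**Theorem 5 (restated).** *For NWT and unbounded replay, JWin is $\Pi^1_1$-complete, with hardness for local NWT and Call height 1.*

*Proof.* By determinacy, Juliet wins exactly if every strategy of Romeo is consistent with some finite play that she wins. This is a $\Pi^1_1$ condition.

For hardness, we use the following result [7]. It is $\Sigma^1_1$-complete to decide whether a nondeterministic Turing machine has a computation from the blank tape that visits its start state infinitely often. Call such a computation *recurrent*. We may assume that each step applies one of two local rules, and that halting configurations idle in other states. We translate recurrence into unbounded choice, as in [4].

The only function symbol is $c$, and leaves $f$ serve as fuel. For $k\ge1$, Romeo may replace $c(x{\dashv}f^k)$ by $c(x'{\dashv}f^m)$, where $x'$ is either successor of $x$. If $x$ is in the start state, he may choose any $m\ge0$. Otherwise $m=k-1$. The transducer writes new fuel by internal transitions, so it is local. Each replacement string has one function node.

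The input is $c(x_0{\dashv}f)$, where $x_0$ is the initial configuration. The target consists of the strings without $f$.

If there is a recurrent computation, Romeo follows it. At each visit to the start state, he supplies enough fuel to retain some at the next visit. Juliet then either stops with fuel left or plays forever, and loses in both cases.

If there is no recurrent computation, Juliet calls as long as fuel remains. An infinite play would describe a computation with a last visit to the start state, after which the fuel would decrease forever. So every play ends, and she wins. ∎

### Proofs for Section 5

**Theorem 6 (restated).** *For local NWT, $\mathrm{JWin}^1$ is 2-EXPTIME-complete, and $\mathrm{JWin}^d$ is $\Pi^0_1$-complete for $d\ge2$.*

*Proof.* The lower bounds come from [14]. Its Proposition A.8 proves 2-EXPTIME-hardness without replay, and its Theorem 14 reduces non-halting to Call depth $d\ge2$. Both reductions need $\epsilon$-transitions only to write a member of a regular language in place of the leaf $s$, so their transducers can be taken to be local. Membership in $\Pi^0_1$ follows from Theorem 4.

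For the 2-EXPTIME bound, number the function nodes of $w$ as $1,\dots,m$ in post-order. Enclose the $j$-th one in a fresh marker node $j$, and call the resulting string $w'$. Let $I_j$ be the transducer that removes marker $j$ and keeps its content. Let $R_j$ remove marker $j$ and apply $R$ to its content. Both copy the rest of the string, are local, and have polynomial size. They describe Read and Call at Juliet's $j$-th decision, at which point marker $j$ encloses no other marker.

Let $D_j$ be the domain of $R_j$. With bars denoting complements, define
$$B_m=\overline T,\qquad B_{j-1}=I_j^{-1}(B_j)\cap\bigl(R_j^{-1}(B_j)\cup\overline{D_j}\bigr).$$
Romeo wins before decision $j$ exactly if he wins after Read and, in addition, the Call has either no reply or a reply that wins for him. By backward induction, he wins the game exactly if $w'\in B_0$.

Let $n$ be the size of the instance. By Lemma 3, $D_j$ has an NWA of polynomial size, so $\overline{D_j}$ has one of size $2^{n^{O(1)}}$. Again by Lemma 3, the sizes $b_j$ of the NWA for $B_j$ satisfy
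$$b_{j-1}\le\bigl(b_j+2^{n^{O(1)}}\bigr)^{O(1)}.$$
Since $m\le n$, the NWA for $B_0$ can be built and run on $w'$ in doubly exponential time. ∎

For the next proof, a *congruence* is an equivalence of finite index on $\mathrm{NW}(\Sigma)$ that is compatible with concatenation and with each map $u\mapsto a(u)$. It is represented by the tables of these operations on its classes. It *saturates* $X$ if $X$ is a union of classes.

We use two standard conversions (cf. [3]). An NWA yields, in exponential time, a congruence saturating its language: two strings are equivalent if they connect the same pairs of states. Conversely, a union of classes is accepted by a DNWA of polynomial size, which stores the class of the forest read so far at the current nesting level.

**Proposition 7 (restated).** *For local $R$ and regular $X$, an NWA for $W_{d,k}(X)$ can be computed in time $F_3(p(n))$ with $p$ elementary.*

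*Proof.* We use induction on $d$, starting from $W_{0,k}(X)=X$. Let $d\ge1$. For regular $Y$, put
$$C(Y)=\{\,t\mid t\text{ is a tree with root in }\Gamma\text{ and }\emptyset\ne R(t)\subseteq W_{d-1,h}(Y)\,\}.$$
These are the trees on which a Call lets Juliet force a result in $Y$. The condition on $R(t)$ says that $t$ lies in $R^{-1}(\mathrm{NW}(\Sigma))$ but not in $R^{-1}\bigl(\overline{W_{d-1,h}(Y)}\bigr)$. So $C(Y)$ is effectively regular, by the induction hypothesis and Lemma 3.

*Congruences.* Let $\sim_k$ be a congruence saturating $X$. For $r=k-1,\dots,0$, let $\sim_r$ be a congruence that refines $\sim_{r+1}$ and saturates $C(Y)$ for every union $Y$ of $\sim_{r+1}$-classes. There are finitely many such $Y$, so $\sim_r$ can be obtained by intersecting finitely many congruences. Write $[x]_r$ for the $\sim_r$-class of $x$.

*Values.* Consider a completed play on $u$ with result $x$. Its *rank* $r\le k$ is the largest number of called nodes on a path of $u$. Its *value* is $(r,[x]_r)$. Let $V$ be the finite set of all pairs of this form. Define
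$$(r,[x]_r)\cdot(s,[y]_s)=(m,[xy]_m),\qquad m=\max(r,s).$$
This is well defined, because $\sim_r$ and $\sim_s$ refine $\sim_m$. The value of a play on $uv$ is the product of the values of its two parts.

For $S\subseteq V$, let $Y_r(S)=\{x\mid(r,[x]_r)\in S\}$. For $a\in\Sigma$, let $\mathrm{pre}_a(S)$ be the set of pairs $(r,[x]_r)$ such that
$$a(x)\in Y_r(S),\qquad\text{or}\qquad r<k\ \text{ and }\ a(x)\in C(Y_{r+1}(S)).$$
By the choice of $\sim_r$, this condition depends only on $[x]_r$. Suppose that the play below an $a$-node ends with rank $r$ and result $x$. Read keeps the rank and yields $a(x)$. A Call requires $r<k$ and raises the rank to $r+1$. Hence Juliet can now force a value in $S$ exactly if $(r,[x]_r)\in\mathrm{pre}_a(S)$.

*Effects.* Let $E(u)$ be the family of all $S\subseteq V$ such that Juliet can force a value in $S$ on $u$, within the bounds $d,h,k$. The decomposition of plays gives
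$$\begin{aligned}
S\in E(\epsilon)&\iff(0,[\epsilon]_0)\in S,\\
S\in E(uv)&\iff\{\xi\in V\mid\{\eta\in V\mid\xi\cdot\eta\in S\}\in E(v)\}\in E(u),\\
S\in E(a(u))&\iff\mathrm{pre}_a(S)\in E(u).
\end{aligned}$$
Equality of effects is therefore a congruence, and its tables can be computed from these equations. Every $\sim_r$ saturates $X$, so $u\in W_{d,k}(X)$ holds exactly if $\{(r,[x]_r)\mid r\le k,\ x\in X\}\in E(u)$. Thus $W_{d,k}(X)$ is regular.

*Running time.* Say that a construction has *level* $t$ if it runs in $t$-fold exponential time. Levels add under composition. Let $t_d$ be a level for the construction of $W_{d,h}$.

To pass from $\sim_{r+1}$ to $\sim_r$, we run the construction of $W_{d-1,h}$ for exponentially many sets $Y$. We then perform a fixed number of elementary operations: complementation, inverse image, conversion to congruences, and their intersection. This step has level at most $t_{d-1}+e$, for an absolute constant $e$. The first congruence and the tables of effects need only elementary time.

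For large enough $e$, the construction of $W_{d,k}$ thus has level at most $k(t_{d-1}+e)+e$. In particular, $t_0\le e$ and $t_d\le h(t_{d-1}+e)+e$. The level is therefore elementary in $d,h,k$, and (1) gives the time bound. ∎

**Theorem 8 (restated).** *For local NWT, $d\ge2$ and $h\ge1$, $\mathrm{JWin}^{d,h}$ is TOWER-complete.*

*Proof.* Juliet wins on $w$ exactly if $w\in W_{d,\|w\|}(T)$, so Proposition 7 gives the upper bound.

Equivalence of star-free expressions is TOWER-complete under elementary reductions ([16]; see [13, Section 3.1]). We test the empty string directly and apply the standard translation into first-order logic with order. This shows that the following problem is TOWER-hard: does a sentence $Q_1x_1\cdots Q_nx_n\,\psi$, with $\psi$ quantifier-free, hold in all non-empty strings over an alphabet $\Delta$?

We use leaves $(a,I)\in\Delta\times2^{[n]}$, where $I$ lists the variables placed at that leaf. The game is a script on the empty string. Its first stage lets Romeo write any non-empty flat string over $\Delta\times\{\emptyset\}$. The quantifiers are then processed for $i=1,\dots,n$.

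- If $Q_i=\forall$, one stage lets Romeo add $i$ to exactly one leaf.
- If $Q_i=\exists$, one stage relabels each leaf $(a,I)$ to a function symbol $(a,I,i)$, whose only replacement is $(a,I\cup\{i\})$. A second stage accepts only if exactly one leaf was called, and restores the labels of the others.

The target consists of the flat strings whose placement of variables satisfies $\psi$. A DNWA of elementary size checks this by recording the letters at the variables and their relative order.

The game is now the usual evaluation game of the sentence, played on a string chosen by Romeo. So Juliet wins exactly if the sentence holds in all non-empty strings. All replacement strings are flat, and the transducer has no $\epsilon$-pairs. Winning strategies have Call depth at most 2 and Call width at most 1, so larger bounds make no difference. ∎

### Proofs for Section 6

For an $\epsilon$-free NWT $R$, let $\kappa\ge1$ bound the length of the output of each transition. Then $\|v\|\le\kappa\|t\|$ for all $v\in R(t)$. The *load* of a position is the number of nodes in the current string plus the number of Calls played so far.

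**Lemma A.2.** *Let $d\ge1$ and $y\ge\max(2,\kappa,\|w\|)$. In a play of Call depth at most $d$ on $w$, the load never exceeds $F_{d+1}(y^3)$.*

*Proof.* For $d=1$, there are at most $y$ Calls, and each multiplies the number of nodes by at most $y$. The load is thus at most $y^{y+1}+y\le2^{y^3}\le F_2(y^3)$.

Let $d\ge2$. Consider a Call on an input node, played at load at most $z$, where $z\ge y$. The replacement string has at most $z^2$ nodes. By induction, the load stays at most
$$z+1+F_d(z^6)\le F_d(z^6+z+1)\le F_d^3(z)$$
until the play on that string ends. The last inequality uses $F_d\ge F_2$ and
$$F_2(F_2(z))\ge2^{7z}\ge z^7\ge z^6+z+1\qquad(z\ge2).$$
There are at most $y$ Calls on input nodes. Hence the load never exceeds $F_d^{3y}(y)\le F_{d+1}(3y)\le F_{d+1}(y^3)$. ∎

We now define the fixed game $G_0$. Let $U$ be a deterministic one-tape universal machine with polynomial overhead. The only function symbol is $c$. We extend the step transducer for $U$ so that it doubles every $c$-tag, which gives
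$$R\bigl(c^m(x{\dashv})\bigr)=\bigl\{c^{2m}(\mathrm{step}(x){\dashv})\bigr\}.$$
This transducer is deterministic, non-deleting and $\epsilon$-free. The target consists of the strings that contain a cell with the accepting state.

In any play on $c^n(x{\dashv})$, the current string after $j$ Calls has the form $c^m(\mathrm{step}^j(x){\dashv})$. Juliet can always finish by playing Read. So she wins exactly if $U$ accepts from $x$ and she can play at least as many Calls as $U$ needs steps.

**Lemma A.3.** *For $d\ge2$, Juliet can play at least $F_{d+1}(m)$ Calls on $c^{2m+3}(x{\dashv})$ with Call depth $d$.*

*Proof.* Let Juliet call whenever the depth bound allows it. Let $g_d(n)$ be the number of $c$-nodes at the end of this play on $c^n(x{\dashv})$. This number does not depend on $x$. By the decomposition of plays, $g_0(n)=n$, and for $d\ge1$,
$$g_d(0)=0,\qquad g_d(n+1)=g_{d-1}\bigl(2g_d(n)+2\bigr).$$
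Put $\varphi_d(m)=g_d(2m+2)$, so that $g_d(n)=\varphi_{d-1}^n(0)$ for $d\ge1$.

We claim that $\varphi_d(m)\ge F_{d+1}(m)$. For $d=0$, this reads $2m+2\ge2m+1$. For $d\ge1$, induction and the monotonicity of $F_d$ give
$$\varphi_d(m)=\varphi_{d-1}^{2m+2}(0)\ge F_d^{2m+2}(0)\ge F_d^{m+1}(m)=F_{d+1}(m).$$

On $c^{2m+3}(x{\dashv})$, the Call on the root therefore returns $2\varphi_d(m)+2\geq F_{d+1}(m)$ nodes labelled $c$. Since $d\ge2$, Juliet calls all of them. ∎

**Theorem 9 (restated).** *For $\epsilon$-free NWT, the winning problem is (a) $\mathbf F_{d+1}$-complete for fixed $d\ge2$, (b) ACKERMANN-complete if $d$ is part of the input, and (c) $\Sigma^0_1$-complete for unbounded replay. The lower bounds hold for $G_0$.*

*Proof. Upper bounds for (a) and (b).* Let $y$ be the maximum of $2$, $d$ and the size of the instance, and let $N=F_{d+1}(y^3)$. By Lemma A.2, all strings have at most $N$ nodes, and all plays have $O(N^2)$ moves. An exhaustive search of the game tree thus takes time elementary in $N$. For fixed $d\ge2$, this is at most $F_{d+1}(y^3+O(1))$ by (1). If $d$ is part of the input, then $N\le F_\omega(y^3)$, and (1) gives the bound $F_\omega(y^3+O(1))$.

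*Lower bounds for (a) and (b).* Let $\alpha=d+1$ or $\alpha=\omega$, respectively. Let $M$ be a deterministic machine running in time $F_\alpha(p(n))$, with $p\in\mathcal F_{<\alpha}$. For an input $z$ of length $n$, let $x$ be the configuration in which $U$ starts to simulate $M$ on $z$. By (1), there is a constant $e\ge2$ such that $U$ halts within $F_\alpha(m)$ steps, where $m=p(n)+n+e$.

The reduction outputs $c^{2m+3}(x{\dashv})$. In case (b) it also outputs $d=m$, so that $F_{d+1}(m)=F_\omega(m)$. The reduction is in $\mathcal F_{<\alpha}$. If $M$ accepts $z$, Juliet wins by Lemma A.3. Otherwise no reachable string is in the target.

*Part (c).* Romeo has finitely many replies to each Call. By König's lemma, a winning strategy for Juliet is a finite tree, and such trees can be enumerated and checked. With unbounded replay, Juliet can play any number of Calls on $c(x{\dashv})$ in $G_0$. She thus wins exactly if $U$ accepts from $x$, which is a $\Sigma^0_1$-complete condition. ∎

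**Theorem 10 (restated).** *For $\epsilon$-free NWT and fixed $d\ge2$, $h\ge1$, $\mathrm{JWin}^{d,h}$ is EXPSPACE-complete.*

*Proof. Upper bound.* Put $\gamma_0=1$, and for $j\ge1$ put $\lambda_j=\kappa\gamma_{j-1}$ and $\gamma_j=\lambda_j^h$. Consider a play on $u$ of Call depth at most $j$ and Call height at most $h$ that calls at most $k$ nodes on each path of $u$. We claim that all its strings have at most $\|u\|\lambda_j^k$ nodes.

We use induction on $j$ and then on $u$. The bound is additive under concatenation and is preserved by adding an uncalled root. If the root is called, its argument has at most $\|u\|\lambda_j^{k-1}$ nodes. The reply multiplies this number by at most $\kappa$, and the play on the reply by at most $\gamma_{j-1}$. This proves the claim.

For fixed $d$ and $h$, the number $\lambda_d$ is polynomial in $\kappa$. Taking $k=\|w\|$ therefore gives an exponential bound $N$ on the size of all strings. A play has at most $N+N^2+\dots+N^d$ Calls, so a depth-first search of the game tree needs only exponential space.

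*Lower bound.* EXPSPACE equals alternating exponential time [5]. Every language in it thus has a one-tape machine whose local rule $\tau_{ab}$ in each step depends on two bits $a,b$, with the following property. For an input $z$, there is a polynomially bounded $n$ such that, with $N=2^n>|z|$, the machine stays within $N$ cells and $z$ is in the language exactly if
$$\exists a_1\forall b_1\cdots\exists a_N\forall b_N:\ \text{one of the first $N$ configurations is accepting.}$$
Here step $i$ uses $\tau_{a_ib_i}$, with existential states following $a_i$ and universal states following $b_i$. We may assume that the initial configuration is not accepting.

We use a script on a single leaf $t$, together with function leaves $\mathsf A$ and $\mathsf B$ for which $R(\mathsf A)=\{1\}$ and $R(\mathsf B)=\{0,1\}$. An uncalled $\mathsf A$ stands for the bit 0.

1. The first $n$ stages each replace every leaf $t$ by $tt$. This yields $N$ leaves.
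2. The next stage replaces each $t$ by $\mathsf{AB}$. In the replay, Juliet chooses $a_i$ at the $i$-th $\mathsf A$. She must then call the $i$-th $\mathsf B$, because the following stage rejects $\mathsf B$. This lets Romeo choose $b_i$.
3. The next stage replaces the $i$-th pair of leaves by a *row* $\rho_{a_ib_i}(t)$. Another $n$ doubling stages give each row $N$ leaves.
4. The next stage lets Romeo choose, for each row, a string $x_1\cdots x_N$ of cells without an accepting state. He relabels the $j$-th leaf of the row to $(x_{j-1},x_j,x_{j+1})$, with blanks beyond the ends. The transducer checks that neighbouring triples agree and that the first row is the initial configuration. Romeo always has a reply, since he can leave the later rows blank.
5. Two stages are then repeated $n$ times. The first puts a leaf $\mathsf A$ in front of the string, so that Juliet chooses a bit. The second removes this leaf and, depending on the bit, deletes the odd-numbered or the even-numbered leaves of every row. In this way, Juliet selects any one column.

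The target consists of the sequences of one-leaf rows that contain an *error*. An error is a row $\rho_{ab}((x,x',x''))$ followed by a row whose middle entry differs from $\tau_{ab}(x,x',x'')$. All stages are $\epsilon$-free, and the game can be built in polynomial time. All plays have Call depth at most 2 and Call height at most 1.

Fix the bits chosen in step 2. If none of the first $N$ configurations is accepting, Romeo writes them down, and no column contains an error. Otherwise, his table must differ from the true computation. Its first row is correct, so the first incorrect row yields an error in some column, which Juliet selects. Hence Juliet wins exactly if $z$ is in the language. ∎
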